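# Laurent positivity and the isobaric expansion for dimers and hard particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the partition function of every subsystem of a hard-core polymer gas is a Laurent polynomial, with nonnegative coefficients, in the partition functions of a flag of subsystems. For translation invariant gases of hard particles, we deduce that Groeneveld's alternating sign rule survives the change of variables $y=ze^{-vP}$, which trivializes the gas of rods on a line. In particular, the Markov–Krein transform of the matching measure of $\mathbb Z^d$ has nonnegative free cumulants.

## 0 Introduction

### 0.1 Hard particles on a lattice

Let $C_1,\dots,C_m\subset\mathbb Z^d$ be nonempty finite sets of sizes $\ell_1,\dots,\ell_m$. A *particle* of species $s$ is a translate of $C_s$, and has weight $z_s$. For a finite set $\Lambda\subset\mathbb Z^d$, let $Z_\Lambda(z)$ be the weighted count of collections of disjoint particles in $\Lambda$. The *pressure* is the coefficientwise limit over large cubes,
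$$P(z)=\lim_{\Lambda}\frac1{|\Lambda|}\log Z_\Lambda(z)\ \in\ \mathbb Q[[z_1,\dots,z_m]].$$
By a theorem of Groeneveld [7], the series $-P(-z)$ has nonnegative coefficients.

### 0.2 The isobaric expansion

The work needed to clear $\ell_s$ sites against the pressure is $\ell_sP$. Removing it from the chemical potential yields the *isobaric variables*
$$y_s=z_s\,e^{-\ell_sP(z)}.$$
For rods in $\mathbb Z$, the classical solution of the model reads $e^{-P}=1-\sum_s y_s$. In general, define coefficients $r_n$, indexed by $n\in\mathbb N^m$, by
$$e^{-P}=\sum_n(-1)^{|n|}\,r_n\,y^n. \tag{1}$$
Here $\mathbb N$ includes $0$ and $|n|=\sum_s n_s$. The terms with $|n|\ge2$ measure the distance from the 1-dimensional solution. They are signed combinations of the coefficients of $P$, so Groeneveld's theorem does not determine their signs.

**Theorem 1.** *For every $d$ and all shapes $C_1,\dots,C_m$, the coefficients $r_n$ are nonnegative integers.*

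The statement fails for groups with torsion. For dimers on the rungs of the ladder $\mathbb Z\times\mathbb Z/2$, we have $P=\frac12\log(1+z)$ and
$$e^{-P}=\sqrt{1-y}=1-\tfrac12y-\tfrac18y^2-\cdots .$$
Our proof uses a translation invariant total order on $\mathbb Z^d$.

### 0.3 Laurent positivity

Theorem 1 is derived from a result about finite systems. Let $\Lambda=\{1,\dots,N\}$. Take a variable $w_i$ for each site and a variable $a_C$ for each nonempty $C\subset\Lambda$. For $S\subset\Lambda$, let
$$\mu_S=\sum_M(-1)^{|M|}\prod_{C\in M}a_C\prod_{i\in S\setminus\bigcup M}w_i ,$$
where $M$ runs over the collections of disjoint nonempty subsets of $S$. If only sets of size 2 have nonzero weight, $\mu_S$ is the matching polynomial of an induced subgraph. Define
$$F_i=\{i,\dots,N\},\qquad Y_i=\frac{\mu_{F_i}}{\mu_{F_{i+1}}},\qquad \eta_C=\frac{a_C}{\prod_{i\in C}Y_i},$$
with $F_{N+1}=\emptyset$. We call the $Y_i$ the *pivots*.

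**Theorem 2.** *For all $S\subset\Lambda$ and $i\in\Lambda$, the ratios*
$$\nu_S=\frac{\mu_S}{\prod_{j\in S}Y_j}\qquad\text{and}\qquad\frac{w_i}{Y_i}$$
*are polynomials in the $\eta_C$ with nonnegative integer coefficients.*

Hence every $\mu_S$ is a Laurent polynomial in $\mu_{F_1},\dots,\mu_{F_N}$ with coefficients in $\mathbb N[a]$.

### 0.4 Consequences

For a single shape, the proof yields an explicit lower bound.

**Theorem 3.** *Let $m=1$, let $C$ be the shape, and let $r=\frac12(|C-C|+1)-|C|$. For all $n\ge1$,*
$$r_n\ \ge\ \frac1n\binom{rn}{n-1}.$$

We have $r\ge0$, with equality exactly when $C$ is an arithmetic progression. In that case, the gas is a union of rod systems and $r_n=0$ for $n\ge2$. For every other shape, all the $r_n$ are strictly positive.

Suppose next that all $\ell_s$ equal 2, and give the dimers of species $s$ a weight $v_s\ge0$. The *matching measure* $\rho$ is the limiting distribution of the roots of the matching polynomials of large cubes, see [1]. It is characterized by
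$$\int\log(w-t)\,d\rho(t)=\log w+P(-v/w^2)$$
for large $w$. Its *Markov–Krein transform* [10] is the probability measure $\tau$ satisfying
$$\int\frac{d\tau(t)}{w-t}=\exp\Big(-\int\log(w-t)\,d\rho(t)\Big).$$

**Corollary 1.** *The odd free cumulants of $\tau$ vanish. The even free cumulants*
$$R_{2g}=\sum_{|n|=g}r_nv^n$$
*are polynomials in the weights with nonnegative integer coefficients.*

For nearest neighbor dimers of weight 1 on $\mathbb Z^d$, the first values are
$$R_2=d,\qquad R_4=\binom d2,\qquad R_6=2\binom d2+5\binom d3 .$$

Theorem 1 may also be read as a reciprocity law. On a discrete torus with $V$ sites and sufficiently long sides, the number of ways to place $n_s$ particles of each species $s$ without overlap is the polynomial
$$M_n(V)=[z^n]\,e^{VP(z)}.$$
The particles cover $L=\sum_s\ell_sn_s$ sites.

**Corollary 2.** *For all integers $0<V<L$, we have $(-1)^{|n|-1}M_n(V)\ge0$.*

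Finally, let $K_1,\dots,K_m\subset\mathbb R^d$ be convex bodies. Let $P$ be the Mayer series for the pressure of the gas of their disjoint translates. Write
$$y_s=z_s\,e^{-\operatorname{vol}(K_s)P},\qquad P=\sum_{n\ne0}(-1)^{|n|-1}c_n\,y^n .$$

**Theorem 4.** *The coefficients $c_n$ are nonnegative. For a single body $K$,*
$$c_n\ \ge\ \frac{n^{n-1}}{n!}\Big(\tfrac12\operatorname{vol}(K-K)-\operatorname{vol}(K)\Big)^{n-1}.$$

Theorem 4 applies to hard spheres in every dimension.

### 0.5 Earlier work and scope

The deletion recursion used below goes back to Gruber–Kunz [8] and Heilmann–Lieb [9]. Our induction is modeled on the inductive proof of Groeneveld's theorem, for which see Scott–Sokal [12]. The difference is that we expand about arbitrary weights $a$ and hold the pivots fixed. For dimers, Groeneveld's theorem also follows from Godsil's count of tree-like walks [6]. The expression of the pressure as a ratio of partition functions of lexicographic half-spaces is the basis of the sequential cavity method of Gamarnik–Katz [5].

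When the $a_C$ count directed cycles of a graph, the $\mu_S$ are principal minors. They are then cluster variables in the graph LP algebras of Lam–Pylyavskyy [11], and positivity for rooted clusters of trees is proven in [2]. Theorem 2 requires no determinantal structure.

We know of no earlier statement of Theorem 1, either as a result or as a conjecture. The better known sign problems concern the expansion of $P$ in the *density*, see [3] for dimers and [4] for hard spheres. We do not settle those problems here.

### 0.6 Plan of the paper

Theorem 2 is proven in Section 1. We pass to $\mathbb Z^d$ in Section 2 and obtain Theorems 1 and 3. The two corollaries and Theorem 4 are derived in Section 3.

## 1 Laurent positivity

### 1.1 Overview

A direct induction on $\mu_S$ meets differences such as $\mu_A\mu_B-\mu_{A\cup B}\mu_{A\cap B}$, and then cumulants of higher and higher order. We treat all the cumulants together by perturbing the weights $a_C$.

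### 1.2 Pivots

For a nonempty set $C$, let $C^-=C\setminus\{\min C\}$. Sorting the collections $M$ by the set which covers the site $i$, we find
$$\mu_{F_i}=w_i\,\mu_{F_{i+1}}-\sum_{\min C=i}a_C\,\mu_{F_{i+1}\setminus C^-}. \tag{2}$$
So $Y_i-w_i$ is a rational function of $a$ and $w_{i+1},\dots,w_N$. The elements
$$x_i=1/Y_i$$
and the $a_C$ are therefore algebraically independent generators of the field $\mathbb K=\mathbb Q(w,a)$.

### 1.3 Perturbation

Take a new variable $u_C$ for each nonempty $C\subset\Lambda$, and let $\widetilde\mu_S$ be obtained from $\mu_S$ by the substitution $a_C\mapsto a_C+u_C$. For $T\subset F_i$, define elements of $\mathbb K[[u]]$ by
$$H_i=-\log\frac{\widetilde\mu_{F_i}}{\mu_{F_i}},\qquad \phi_i(T)=\frac{\widetilde\mu_{F_i\setminus T}}{\widetilde\mu_{F_i}} .$$
Let $\phi_i^0(T)$ be the value of $\phi_i(T)$ at $u=0$.

For nonempty $T$, write $\partial_T=\partial/\partial u_T$. The derivative $\partial_T\widetilde\mu_S$ is $-\widetilde\mu_{S\setminus T}$ if $T\subset S$, and is $0$ otherwise. Hence
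$$\partial_TH_i=\begin{cases}\phi_i(T)&\text{if }T\subset F_i,\\ 0&\text{otherwise.}\end{cases} \tag{3}$$

Let $\mathcal P=\mathbb N[x,a][[u]]$. The set $\mathcal P$ is closed under sums, products, the operators $\partial_T$, and removal of the constant term in $u$.

**Proposition 1.** *For all $i$ and all $T\subset F_i$, we have $\phi_i(T)\in\mathcal P$.*

*Proof.* Since $\phi_i(\emptyset)=1$, the claim holds for $T=\emptyset$, and in particular for $i=N+1$. We proceed by descending induction on $i$.

Recursion (2) for the perturbed weights gives
$$\frac{\widetilde\mu_{F_i}}{\widetilde\mu_{F_{i+1}}}=w_i-\sum_{\min C=i}(a_C+u_C)\,\phi_{i+1}(C^-).$$
At $u=0$, the left side is $Y_i$. Subtracting the equation at $u=0$ eliminates $w_i$:
$$\frac{\widetilde\mu_{F_i}}{\widetilde\mu_{F_{i+1}}}=Y_i-U_i,$$
$$U_i=\sum_{\min C=i}\Big(u_C\,\phi_{i+1}(C^-)+a_C\big(\phi_{i+1}(C^-)-\phi^0_{i+1}(C^-)\big)\Big).$$
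By induction, $U_i$ lies in $\mathcal P$, and it has no constant term in $u$. We conclude
$$H_i=H_{i+1}-\log(1-x_iU_i).$$
For nonempty $T\subset F_i$, apply $\partial_T$ and use (3):
$$\phi_i(T)=\partial_TH_{i+1}+\frac{x_i\,\partial_TU_i}{1-x_iU_i}. \tag{4}$$
The first term is $\phi_{i+1}(T)$ or $0$. The second lies in $\mathcal P$ after expansion of the geometric series. ∎

### 1.4 Proof of Theorem 2

Since $\mu_\Lambda=Y_1\cdots Y_N$, we have
$$\nu_S=\phi_1^0(\Lambda\setminus S)\prod_{j\notin S}Y_j .$$
By Proposition 1, $\nu_S$ is a Laurent polynomial in the pivots with coefficients in $\mathbb N[a]$.

Consider the scaling
$$w_j\mapsto t_jw_j,\qquad a_C\mapsto a_C\prod_{j\in C}t_j .$$
It multiplies $\mu_S$ by $\prod_{j\in S}t_j$ and $Y_j$ by $t_j$. So $\nu_S$ is invariant, and hence so is each of its monomials in $Y^{\pm1}$ and $a$. The invariant monomials are exactly the monomials in the $\eta_C$. Therefore $\nu_S\in\mathbb N[\eta]$.

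For a set $C$ with $\min C=i$, let
$$A_C=x_i\,a_C\,\phi^0_{i+1}(C^-)=\eta_C\,\nu_{F_i\setminus C}\ \in\ \mathbb N[\eta].$$
Dividing (2) by $\mu_{F_i}$ yields
$$\frac{w_i}{Y_i}=1+\sum_{\min C=i}A_C , \tag{5}$$
which completes the proof. ∎

### 1.5 A lower bound

We write $f\succeq g$ if $f-g$ has nonnegative coefficients.

**Lemma 2.** *For every nonempty $B\subset\Lambda$, as polynomials in $\eta$,*
$$A_B\ \succeq\ \eta_B\prod_{\substack{j>\min B\\ j\notin B}}\Big(1+\sum_{\substack{\min C=j\\ C\cap B\neq\emptyset}}A_C\Big).$$

*Proof.* If $j\in B$, then $F_j\setminus B=F_{j+1}\setminus B$. Since $\nu_\emptyset=1$, it suffices to show, for $j\notin B$,
$$\nu_{F_j\setminus B}\ \succeq\ \nu_{F_{j+1}\setminus B}\Big(1+\sum_{\substack{\min C=j\\ C\cap B\ne\emptyset}}A_C\Big). \tag{6}$$
Let $T=B\cap F_{j+1}$. If $T$ is empty, both sides of (6) equal 1. Otherwise, equation (4) at $u=0$ reads
$$\phi_j^0(T)=\phi^0_{j+1}(T)+x_j\sum_{\min C=j}a_C\;\partial_T\phi_{j+1}(C^-)\Big|_{u=0}.$$
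All the summands lie in $\mathbb N[x,a]$ by Proposition 1. We keep only those for which $C$ meets $B$. Then $C^-$ meets $T$, so the numerator of $\phi_{j+1}(C^-)$ does not involve $u_T$, and
$$\partial_T\phi_{j+1}(C^-)=\phi_{j+1}(C^-)\,\phi_{j+1}(T).$$
Multiplication by $\prod_{k\in T}Y_k$ gives (6). ∎

## 2 Translation invariant systems

### 2.1 Locality

Let $\Lambda\subset\mathbb Z^d$ be a cube, ordered lexicographically. Set all $w_i=1$, and set $a_C=0$ unless $C$ is a particle. The pivots become power series in the remaining $a_C$ with constant term 1, so $a\mapsto\eta$ is an invertible formal change of variables.

A monomial in $a$ or in $\eta$ is a multiset of particles. We call it *connected* if its intersection graph is connected. We call a series *anchored at* $j$ if each of its nonconstant monomials is connected and covers $j$.

**Lemma 3.** *The series $Y_j$ and $x_j$ are anchored at $j$, both in the variables $a$ and in the variables $\eta$.*

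*Proof.* If the particles with nonzero weight fall into two families which do not meet each other, then $\mu_S$ factors. So every monomial of $\log\mu_S$ is connected. Its coefficient does not depend on $S$, provided $S$ contains its particles. Hence
$$\log Y_j=\log\mu_{F_j}-\log\mu_{F_{j+1}}$$
consists of the terms of $\log\mu_\Lambda$ whose smallest covered site is $j$. Products of series anchored at $j$ are anchored at $j$, which proves the claim in the variables $a$.

For the variables $\eta$, use the equation
$$a_C=\eta_C\prod_{j\in C}Y_j(a).$$
By induction on the degree, each $\eta$-monomial of $a_C$ is connected and contains $C$. Substitution of such series into a connected monomial covering $j$ produces only connected monomials covering $j$. ∎

### 2.2 Proof of Theorem 1

Put $z=-p$, and let
$$\xi_s=p_s\,e^{-\ell_sP(-p)},\qquad \Psi(\xi)=\sum_nr_n\xi^n .$$
Then $y=-\xi$, and definition (1) becomes
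$$e^{-P(-p)}=\Psi(\xi). \tag{7}$$

Species with the same shape may be merged, which replaces a variable $\xi_s$ by a sum of such variables. We may therefore assume that no two of the shapes are translates of each other. Specialize $a_C=p_s$ for each particle $C$ of species $s$. Then $\mu_S=Z_S(-p)$.

Fix an integer $k$, and write $\equiv$ for equality modulo terms of degree greater than $k$. Let $D\ge1$ bound the diameters of the shapes. Each translation class of connected monomials has exactly one member whose smallest site is $j$, and $P(-p)$ is the sum of the contributions of these classes. Hence
$$Y_j\equiv e^{P(-p)} \tag{8}$$
whenever $j$ is at distance more than $kD$ from the complement of $\Lambda$.

Call a site *deep* if its distance from the complement exceeds $2kD$. Choose $\Lambda$ large enough to contain a deep site $i$. By Theorem 2,
$$x_i=\Psi_i(\eta)\qquad\text{for some }\Psi_i\in\mathbb N[\eta].$$
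By Lemma 3, the terms of $\Psi_i$ of degree at most $k$ involve only particles within distance $kD$ of $i$. For such a particle $C$ of species $s$, equation (8) gives $\eta_C\equiv\xi_s$. Using (7) and (8), we obtain
$$\Psi(\xi)\ \equiv\ x_i\ \equiv\ \Psi_i\big|_{\eta_C=\xi_{s(C)}}\,, \tag{9}$$
where $s(C)$ is the species of $C$. The right side has nonnegative integer coefficients, and $k$ is arbitrary. ∎

### 2.3 Proof of Theorem 3

For a single shape, each deep site $j$ is the minimum of exactly one particle $B_j$. By (5),
$$1+A_{B_j}=\Psi_j .$$
Choose $i$ so that all sites within distance $2D$ of $i$ are deep.

The particle $B_j$ meets $B_i$ if and only if $j-i\in C-C$. There are $\frac12(|C-C|-1)$ such sites $j>i$, and $|C|-1$ of them lie in $B_i$. So exactly $r$ factors in Lemma 2 are different from 1. After the specialization (9), the lemma gives
$$A\ \succeq\ \xi\,(1+A)^r,\qquad A=\Psi-1,$$
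up to degree $k$, and hence in all degrees.

By induction on the degree, $A$ dominates the solution of $A_0=\xi(1+A_0)^r$. By Lagrange inversion,
$$[\xi^n]\,A_0=\frac1n\binom{rn}{n-1}.$$
The bound follows. ∎

The bound is attained whenever $C\subset\mathbb Z$ and $C-C$ is an interval. The gas is then equivalent to the gas of rods of length $|C|+r$, so $A=\xi(1+A)^r$.

## 3 Consequences

### 3.1 Proof of Corollary 1

The Cauchy transform of $\tau$ is
$$G=w^{-1}e^{-P(-v/w^2)}.$$
The free cumulants are defined by $wG=1+\sum_{k\ge1}R_kG^k$. For $p=v/w^2$, we have $\xi_s=v_sG^2$. Equation (7) becomes
$$wG=\sum_nr_n\,v^n\,G^{2|n|},$$
and the claim follows from Theorem 1. ∎

### 3.2 Proof of Corollary 2

Replace $p_s$ by $p_st^{\ell_s}$, and let $\pi(t)$ be the resulting series $-P(-p)$. Let $q=te^{\pi(t)}$. Then
$$\xi_s=p_sq^{\ell_s},\qquad \Psi=q/t .$$
Set $j=L-V$, a positive integer. Integration by parts in the residue yields
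$$[q^L]\,\Psi^j=\operatorname{Res}\ q^{-V-1}t^{-j}\,dq=-\frac jV\operatorname{Res}\ q^{-V}t^{-j-1}\,dt=-\frac jV\,[t^L]\,e^{-V\pi(t)}.$$
Taking the coefficient of $p^n$, we find
$$(-1)^{|n|-1}M_n(V)=\frac V{L-V}\,[\xi^n]\,\Psi^{L-V}.$$
The right side is nonnegative by Theorem 1. ∎

### 3.3 Proof of Theorem 4

The Mayer series of the continuum gas is
$$P=\sum_{k\ge1}\frac1{k!}\sum_{s_1,\dots,s_k}z_{s_1}\cdots z_{s_k}\int\sum_\Gamma\prod_{\{i,j\}\in\Gamma}\big(-\mathbf 1[\,t_i-t_j\in K_{s_j}-K_{s_i}]\big)\,dt_2\cdots dt_k ,$$
where $t_1=0$ and $\Gamma$ runs over the connected graphs on $\{1,\dots,k\}$. The pressure of a lattice gas is given by the same formula with sums in place of integrals, see [12].

For small $\epsilon>0$, consider the lattice gas with shapes
$$C_s^\epsilon=\mathbb Z^d\cap\epsilon^{-1}K_s$$
and weights $\epsilon^dz_s$. Write its pressure as $\epsilon^dP_\epsilon(z)$.

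The coefficients of $P_\epsilon$ are Riemann sums of uniformly bounded functions with uniformly bounded supports. If two translated bodies have a common interior point, their lattice approximations meet for all small $\epsilon$. If they are disjoint, so are the approximations. The remaining positions have measure zero by convexity. By dominated convergence,
$$P_\epsilon\to P$$
coefficientwise. For the same reason,
$$\epsilon^d|C_s^\epsilon|\to\operatorname{vol}(K_s),\qquad \epsilon^d|C_s^\epsilon-C_s^\epsilon|\to\operatorname{vol}(K_s-K_s).$$

Let $y_{\epsilon,s}=z_s\exp(-\epsilon^d|C^\epsilon_s|P_\epsilon)$. Equation (1) for the lattice gas reads
$$\frac{1-e^{-\epsilon^dP_\epsilon}}{\epsilon^d}=\sum_{n\ne0}(-1)^{|n|-1}\,\epsilon^{d(|n|-1)}\,r_n^\epsilon\;y_\epsilon^n .$$
The left side tends to $P$, and $y_\epsilon$ tends to $y$. Composition and inversion of formal changes of variables tangent to the identity are continuous in the coefficients. Hence
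$$c_n=\lim_{\epsilon\to0}\epsilon^{d(|n|-1)}\,r_n^\epsilon ,$$
which is nonnegative by Theorem 1.

For a single body $K$, the integer $r$ of Theorem 3 satisfies
$$\epsilon^dr\ \to\ b=\tfrac12\operatorname{vol}(K-K)-\operatorname{vol}(K).$$
Therefore
$$c_n\ \ge\ \lim_{\epsilon\to0}\frac{\epsilon^{d(n-1)}}n\binom{rn}{n-1}=\frac{n^{n-1}}{n!}\,b^{\,n-1},$$
as claimed. ∎
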